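\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\title{Projected subvarieties of small codimension in $G(k,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For $3\le k\le n-2$, we classify the smooth subvarieties of $G(k,n)$ of
codimension at most $n-1$ that are nontrivial projections from $G(k,n+1)$. They
are Grassmann bundles over a conic, of two types. For $k\ge5$, their subvarieties
are the only nontrivial projections up to codimension $n-3+\min(k,n-k)$, and this
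range is optimal. We also determine when the universal bundle splits in
codimension at most $n-1$.
\end{abstract}

\noindent
A nondegenerate subvariety $Y$ of the Grassmannian $G(k,n)$ of $k$-planes in
$\PP^n$ is a nontrivial projection from $G(k,n+1)$ when the universal bundle of
rank $k+1$ has more than $n+1$ independent sections on $Y$. For $k=0$ this is the
failure of linear normality, which Zak \cite{Zak} excluded in small codimension.
Projected surfaces in $G(1,3)$ were classified by Arrondo and Sols \cite{AS}.
The papers \cite{A99,ASU,AP} study varieties coming from much larger
Grassmannians, under hypotheses which force their linear spaces to sweep out a
variety of the expected dimension. A survey is given in \cite[\S4]{MT}.

The work closest to ours is Arrondo's paper \cite{A}, which treats $k=n-1$ and
$k=n-2$. Its main result, Theorem 2.3, lists the smooth nontrivial projections of
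codimension at most $n-1$ in $G(n-2,n)$. For $n\ge5$ they are two types of scrolls
over a conic. The intermediate values of $k$ were left open there.

Both scrolls have analogues of codimension $n-1$ in every $G(k,n)$, which we call
conic scrolls (Example \ref{conic}). Our main result is Theorem \ref{main}. It
says first that \emph{for all $3\le k\le n-2$ the conic scrolls are the only
smooth nontrivial projections of codimension at most $n-1$}. It then goes past
that codimension: \emph{for $5\le k\le n-2$, a smooth nondegenerate $Y$ with}
\[
\operatorname{codim}Y\le n-3+\min(k,n-k)
\]
\emph{is a nontrivial projection if and only if it lies in a conic scroll.} For
each such $k$ and $n$ this fails in the next codimension. In the case $k=n-2$ of
\cite{A}, we also describe the nontrivial projections of any dimension at least
three (Theorem \ref{fibred}). As an application, Proposition \ref{split} extends
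the splitting result of \cite{A} to all $k\ge3$.

For $k=2$ there are further examples (Example \ref{bordiga}), and we obtain no
classification for $k\le2$. For $k=3$, and for $k=4$ with $n\le9$, we prove
Theorem \ref{main} only up to codimension $n-1$.

Section 1 contains the tools and the examples. In Section 2 we fibre $Y$ over a
curve of hyperplanes. The idea of doing so by means of B.~Segre's theorem on
varieties with many lines comes from \cite{A}. To reach the hypothesis of that
theorem, we study the square of the class of the $k$-planes through a point and
adapt Zak's proof of linear normality to a singular variety. (See \cite{CC} for
another extension of Zak's proof, and \cite{OT} for a different use of effective
classes with zero product.) In Section 3 we show that the curve is a conic. A
computation of intersection numbers takes the place of the classification of
congruences \cite{ABT} used in \cite{A}.

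\section{Preliminaries and examples}

\noindent\emph{Notation.} We work over $\CC$. Throughout, $Y\subset G(k,n)$ is a
smooth irreducible projective variety of codimension $c$, and $b=n-k$. The
$k$-planes parametrized by $Y$ are its \emph{members}, and $Y$ is
\emph{nondegenerate} if they do not all lie in a hyperplane. We write $\cQ$ for the
universal bundle of rank $k+1$ generated by the linear forms. We call $Y$ a
\emph{nontrivial projection} if it is the isomorphic image of a nondegenerate
$Y'\subset G(k,n+1)$ under projection from a point. Equivalently, $Y$ is
nondegenerate and $h^0(Y,\cQ)\ge n+2$.

In that situation $X\subset\PP^{n+1}$ denotes the union of the members of $Y'$.
It is irreducible and nondegenerate and it misses the centre, so it is not linear.
A point $O\notin X$ is \emph{good} if projection from $O$ embeds $Y'$. This means
that
\begin{equation}\label{good}
\text{no $(k+1)$-plane through $O$ contains two members of $Y'$,}
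\end{equation}
distinct or infinitely near. The good points form a dense open set.

\medskip
\noindent\emph{Schubert classes.} The Schubert classes $\sigma_\lambda$ of
$G(j-1,j+\beta-1)$ are indexed by the partitions
$\beta\ge\lambda_1\ge\dots\ge\lambda_j\ge0$. The class of a subvariety $Z$ is a
nonnegative combination of them, and $\lambda$ \emph{occurs} in $Z$ if its
coefficient is positive. We use Kleiman's transversality theorem and the following
facts (see \cite[\S14.7]{F} for the first).
\begin{itemize}
\item[(S1)] The product $\sigma_\lambda\sigma_\mu$ is effective. It vanishes if
and only if $\lambda_i+\mu_{j+1-i}>\beta$ for some $i$.
\item[(S2)] The union of the members of $Z$ has codimension $\min\lambda_j$, where
$\lambda$ runs over the partitions occurring in $Z$. This follows by multiplying
with the classes $\sigma_{(i)}$.
\item[(S3)] Suppose that $\lambda_j<p\le\beta$ for all $\lambda$ occurring in $Z$.
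On the pairs $A\subset B$ with $A\in Z$ and $\dim B=\dim A+p$, the map
$(A,B)\mapsto B$ has no isolated point in any fibre. Indeed, for the corresponding
Schubert varieties every nonempty fibre contains a pencil, so the direct image of
the fundamental class is zero.
\end{itemize}

\begin{lemma}\label{weight}
Let $j\ge2$ and $\sigma_\lambda^2=0$ in $G(j-1,j+\beta-1)$. Then
$\lambda_1+\lambda_2\ge\beta+1$, and hence $|\lambda|\ge\beta+1+(j-2)\lambda_j$.
If the last inequality is an equality and $j\ge4$, then
$\lambda_2=\dots=\lambda_j$.
\end{lemma}

\begin{proof}
By (S1), $\lambda_i+\lambda_{j+1-i}\ge\beta+1$ for some $i$. This sum is at most
$\lambda_1+\lambda_2$, and at most $\lambda_1+\lambda_3$ if $j\ge4$. Both
assertions follow.
\end{proof}

\begin{lemma}\label{linear}
{\rm a)} An irreducible family of $p$-planes whose union has dimension $d$ has
dimension at most $(p+1)(d-p)$. If $p\ge1$ and equality holds, the union is linear.

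{\rm b)} If $\beta\ge2$, an irreducible $Z\subset G(j-1,j+\beta-1)$ whose class is
a multiple of $\sigma_{(\beta)}$ consists of all the $(j-1)$-planes through a point.
\end{lemma}

\begin{proof}
a) The members through a general point of the union lie in its tangent space. So
they depend on at most $p(d-p)$ parameters, and in case of equality they fill that
space.

b) Since $\sigma_{(\beta)}\sigma_{(1,\dots,1)}=0$, a general hyperplane contains no
member of $Z$. The dual $(\beta-1)$-planes therefore do not fill the dual space.
They depend on $\beta(j-1)$ parameters, so by a) they are all the
$(\beta-1)$-planes of a hyperplane.
\end{proof}

We quote two theorems. Neither requires smoothness.

\smallskip
\noindent\emph{Segre's theorem} (\cite{Segre}, see also \cite{Rogora}). A nonlinear
irreducible projective variety of dimension $n$ containing a $(2n-3)$-dimensional
family of lines is a quadric or the union of a one-dimensional family of
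$(n-1)$-planes.

\smallskip
\noindent\emph{Zak's theorem} (\cite[Ch.~I, Theorem 1.4]{Zak}). Let $T\subset X$ be
irreducible projective varieties and let $S(T,X)$ be their join. Let $T'(T,X)$ be
the union of the limits of lines $xx'$, where $x\in T$ and $x'\in X$ tend to the
same point. Then either $T'(T,X)=S(T,X)$, or $\dim S(T,X)=\dim T+\dim X+1$.

\medskip
\noindent\emph{Curves of hyperplanes.} Let $H:C\to\PP^{n*}$ be a nonconstant
morphism from a smooth projective curve. Put $E=H^*(T_{\PP^{n*}}(-1))$, so that
$E_t$ is the space of linear forms on the hyperplane $H_t$. We say that $Y$ is
\emph{fibred over $H$} if there is a morphism $\phi:Y\to C$ with connected fibres
such that the members of each fibre $Y_t$ sweep out $H_t$.

If $H$ embeds $C$ as a plane curve, then
$E=T_{\PP^2}(-1)|_C\oplus\cO^{n-2}$. By \cite[Proposition 2.1]{A}, we then have
$h^0(E)\ge n+2$ only for a conic. For a conic,
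$E=\cO_{\PP^1}(1)^2\oplus\cO^{n-2}$ and $h^0(E)=n+2$.

\begin{example}\label{conic}
Take $H$ as above and a morphism $P:C\to\PP^n$ with $P_t\in H_t$. For
$1\le k\le n-2$, consider the Grassmann bundle
\[
F_k=\{(t,\Lambda)\in C\times G(k,n)\mid P_t\in\Lambda\subset H_t\}.
\]
Its dimension is $\dim G(k,n)-(n-1)$. The map $F_k\to G(k,n)$ fails to be injective
exactly when $H_s(P_t)=H_t(P_s)=0$ for some $s\ne t$. Its differential has a kernel
at $(t,\Lambda)$ exactly when $\dot P_t\in\Lambda\subset\ker\dot H_t$, where dots
denote derivatives of local liftings. Such a $\Lambda$ exists if and only if
$H_t(\dot P_t)=\dot H_t(\dot P_t)=0$. Hence \emph{whether $F_k\to G(k,n)$ is an
embedding does not depend on $k$.}

Now let $H$ embed $C=\PP^1$ as a conic, and let $P$ have degree $l\in\{1,2\}$. Then
$H_s(P_t)=(s-t)\gamma(s,t)$, with $\gamma$ of bidegree $(1,l-1)$. By the conditions
above, $F_k$ is embedded if and only if $l=1$ and $\gamma\neq0$, or $l=2$ and
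$\gamma$ is not symmetric. Both cases occur. We then call $F_k\subset G(k,n)$ a
\emph{conic scroll of type $l$}. The direct image of $\cQ$ on $C$ is $E$, so
$h^0(F_k,\cQ)=n+2$ and $F_k$ is a nontrivial projection. For $k=n-2$ these are the
duals of the congruences in \cite[Examples 1.5 and 1.6]{A}, which come from
\cite{ABT}.
\end{example}

\begin{example}\label{spinor}
A quadric of rank six in $\PP^{n+1}$ has two families of $(n-2)$-planes, each
parametrized by $\PP^3$. Two members of one family, even infinitely near, meet in
dimension $n-4$. So every point off the quadric is good, and we get a nontrivial
projection $\PP^3\subset G(n-2,n)$. For $n=4$ this is \cite[Example 1.4]{A}.
\end{example}

The next three examples mark the limits of our results.

\begin{example}\label{cubic}
Let $3\le k\le n-2$. Take twisted cubics $P$ and $H$ with $H_s(P_t)=(s-t)^3$, and
consider the pairs $(t,\Lambda)$ with
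$\langle P_t,\dot P_t\rangle\subset\Lambda\subset H_t$. They embed in $G(k,n)$,
because $P_t\notin H_s$ for $s\ne t$ and $\dot H_t(\ddot P_t)\ne0$. The image $Y$
has codimension $n-2+b$, and $h^0(Y,\cQ)\ge h^0(E)=n+3$. The fibres $Y_t$ do not
map onto a curve. If $Y$ lay in a conic scroll, they would lie in its fibres and
$H$ would be a conic. So $Y$ lies in no conic scroll.
\end{example}

\begin{example}\label{plane}
Let $3\le k\le n-2$. Take disjoint subspaces $\PP^2,\PP^{n-2}\subset\PP^{n+1}$ with
coordinates $x_i$ and $y_i$. Let $Y'$ consist of the spans $\langle t,A\rangle$,
where $t\in\PP^2$ and $A$ is a $(k-1)$-plane in the hyperplane
$t_0y_0+t_1y_1+t_2y_2=0$ of $\PP^{n-2}$. If two members, possibly infinitely near,
span a $(k+1)$-plane, they share $t$ or $A$. That span then lies in the quadric
$x_0y_0+x_1y_1+x_2y_2=0$. So $Y'$ has good points, and it gives a nontrivial
projection of codimension $n-2+k$. This variety does not map onto a curve, so it
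lies in no conic scroll.
\end{example}

\begin{example}\label{bordiga}
Let $k\ge2$ and $n=k+3$. Take a general linear map
$\CC^3\otimes\CC^{k+2}\to\CC^{n+1}$. By a dimension count, neither its kernel nor
the image of its transpose contains a tensor of rank one. Hence the images of the
spaces $t\otimes\CC^{k+2}$, $t\in\PP^2$, are $(k+1)$-planes, any two of which (even
infinitely near) meet in dimension $k-1$. The $k$-planes contained in them form a
variety $Y\cong\PP^2\times\PP^{k+1}$ of codimension $n+k-3$. Here
$\cQ|_Y=\cO(1)\boxtimes T_{\PP^{k+1}}(-1)$ has $3(k+2)$ sections. For $k=2$ the
construction is dual to that of the Bordiga scroll. It gives a nontrivial
projection of codimension $n-1$ in $G(2,5)$ which is not a conic scroll.
\end{example}

\section{Fibration over a curve of hyperplanes}

Let $Y$ be a nontrivial projection of $Y'$, with $2\le k\le n-1$, and write
$\dim X=n-e$. Consider the smooth irreducible variety
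\[
W=\{(\Lambda,x)\in Y'\times\PP^{n+1}\mid x\in\Lambda\}
\]
and its projection $f:W\to X$. Let $X^\circ$ be a dense open set of smooth points
of $X$ over which $f$ is smooth. For $x\in X^\circ$, the members through $x$ form a
smooth variety $Y_x$ of pure dimension $kb-c+e$.

For $O\notin X$, projection from the line $xO$ defines a morphism
$Y_x\to G(k-1,n-1)$. It is finite, since it preserves the Pl\"ucker line bundle,
and it is an embedding if $O$ is good. Let $\zeta$ be the direct image of $[Y_x]$,
a class of codimension $c-e$. Its coefficients are Chern numbers of $\cQ|_{Y_x}$,
so it depends neither on $x$ nor on $O$. The components of $Y_x$ are permuted
transitively by monodromy, so they contribute equally to $\zeta$.

Let $r$ be the least value of $\lambda_k$ among the partitions occurring in
$\zeta$. By (S2), each component of $Y_x$ sweeps out a cone of dimension $n-r$ with
vertex $x$. As $X$ is not linear, this cone is not $X$ for general $x$. Thus
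\begin{equation}\label{re}
r\ge e+1.
\end{equation}

\begin{lemma}\label{zak}
If $\zeta^2\ne0$, then $3e\ge n+2$.
\end{lemma}

\begin{proof}
We first show that the secant variety $SX$ is not $\PP^{n+1}$. Otherwise some good
point lies on a line joining two points $x,x'\in X^\circ$. The projections of $Y_x$
and $Y_{x'}$ from this line meet, since $\zeta^2\ne0$. So a member through $x$ and
a member through $x'$ lie in a $(k+1)$-plane containing the line. By \eqref{good}
they coincide. Then the line lies in $X$, which is absurd.

Take a general $z\in SX$ and a hyperplane $N\supset T_zSX$. Consider the points of
$X^\circ$ on secant lines through $z$. By Terracini's lemma, they give an
irreducible closed $T\subset X$, meeting $X^\circ$, such that
$\dim T\ge2\dim X+1-n$ and $T_xX\subset N$ for all $x\in T\cap X^\circ$.

We claim that $T'(T,X)\subset N$. Let $\ell$ be a limit of lines $x_ix_i'$, where
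$x_i\in T$ and $x'_i\in X$ tend to $x$. We may take $x_i,x_i'\in X^\circ$. Denote
by a bar the projection from a fixed good point, and choose a hyperplane
$M\subset\PP^n$ with $\bar x\notin M$. Near $f^{-1}(x)$ define
\[
g(\Lambda,y)=\bar\Lambda\cap M\in G(k-1,M).
\]
The pair $(\bar f,g)$ is an embedding there, because $\bar\Lambda$ is spanned by
$\bar y$ and $g(\Lambda,y)$.

As $\zeta^2\ne0$, there are $w_i\in f^{-1}(x_i)$ and $w'_i\in f^{-1}(x'_i)$ with
$g(w_i)=g(w'_i)$. Pass to convergent subsequences. The two limits have the same
image under $(\bar f,g)$, so they are a single point $w$. In local coordinates on
$W$, we may assume that $(w'_i-w_i)/|w'_i-w_i|$ tends to a vector $\xi\ne0$. Then
$dg(\xi)=0$. Hence $df(\xi)\ne0$, and $df(\xi)$ is the direction of $\ell$. The
image of $df$ is tangent to $N$ at each $w_i$, and therefore at $w$. So
$\ell\subset N$, as claimed.

The join $S(T,X)$ contains $X$, so it does not lie in $N$. Zak's theorem now gives
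$n\ge\dim S(T,X)\ge3(n-e)+2-n$.
\end{proof}

\begin{proposition}\label{bound}
We have $c\ge n-1$. If $c\le n+k+1$, every $\lambda$ occurring in $\zeta$ satisfies
$\sigma_\lambda^2=0$ and
\[
c\ge n-1+e+(k-2)(\lambda_k-1).
\]
\end{proposition}

\begin{proof}
If $\zeta^2\ne0$, then \eqref{re} and Lemma \ref{zak} give
$c\ge e+kr\ge3e+k\ge n+k+2$. If $\zeta^2=0$, apply (S1) and Lemma \ref{weight},
with $j=k$, $\beta=b$ and $|\lambda|=c-e$.
\end{proof}

\begin{lemma}\label{scroll}
Assume that $3\le k\le n-2$, $c\le n+k-3$ and $r=1$, and that $X$ is not a quadric
of rank at least five. Then $Y$ is fibred over a curve of hyperplanes, and
$H^0(Y,\cQ)=H^0(C,E)$.
\end{lemma}

\begin{proof}
By \eqref{re}, $X$ is a hypersurface. As $r=1$, it contains a $(2n-3)$-dimensional
family of lines. By Segre's theorem it is a union of $(n-1)$-planes, since quadrics
of rank at most four are of this kind too. The lines of $X$ through a general $x$
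lie in the quadric cone defined in $T_xX$ by the second fundamental form. This cone
contains an $(n-1)$-plane, so it is a union of at most two. Each component of $Y_x$
sweeps out one of them.

Thus a general member of $Y'$ lies in a unique $(n-1)$-plane of $X$, and these
$(n-1)$-planes form a one-dimensional family. Stein factorization gives a rational
map $\phi:Y'\dashrightarrow C$ to a smooth curve. The closure $Y_t$ of its general
fibre is an irreducible divisor, whose members sweep out an $(n-1)$-plane $L_t$.

We show that $Y_s\cap Y_t=\emptyset$ for general $s,t$. For general $x\in L_t$, the
members of $Y_t$ through $x$ form a union $Y_{t,x}$ of components of $Y_x$. Regard
it in the $G(k-1,n-2)$ of $k$-planes of $L_t$ through $x$. The partitions occurring
in it are the $\mu=\lambda-(1,\dots,1)$, with $\lambda$ occurring in $\zeta$. Let
$p$ be the largest value of $\lambda_k$. By Proposition \ref{bound}, $p\le2$.

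The codimension of $L_s\cap L_t$ in $L_t$ is at least $p$. This is clear if $p=1$.
If some $\lambda_k=2$, equality holds in Proposition \ref{bound}, so
$\lambda_1+\lambda_2=b+1$. Then $b\ge3$, and $\sigma_\mu^2\ne0$ in $G(k-1,n-2)$ by
Lemma \ref{weight}. Suppose that $L_s$ and $L_t$ spanned only a hyperplane. Take
general points $x\in L_t$ and $x'\in L_s$. Projection from $xx'$ would send $L_t$
and $L_s$ onto the same $\PP^{n-2}$, so the images of $Y_{t,x}$ and $Y_{s,x'}$
would meet. This contradicts \eqref{good}, since a general chord of the
hypersurface $X$ contains good points.

For $\Lambda\in Y_t$ and a $(k+p)$-plane $B$ with $\Lambda\subset B\subset L_t$,
put $N_B=Y_t\cap G(k,B)$. Let $\Lambda$ be general and let $x\in\Lambda$ be
general. By (S3) applied to $Y_{t,x}$, there is a curve in $N_B$ through $\Lambda$
all of whose members contain $x$. The members of one curve have only a proper
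subspace of $\Lambda$ in common, so there are infinitely many such curves as $x$
varies. Hence $\dim_\Lambda N_B\ge2$. By semicontinuity of fibre dimension, this
holds for all pairs $(\Lambda,B)$.

If now $\Lambda\in Y_s\cap Y_t$, choose $B$ with $B\cap L_s=\Lambda$. Then $N_B$
meets $Y_s$ only at $\Lambda$. This is impossible, because $Y_s$ is a Cartier
divisor on the smooth variety $Y'$.

A point of indeterminacy of $\phi$ would lie on every $Y_t$, so $\phi$ is a
morphism. The $L_t$ project onto hyperplanes $H_t$ of $\PP^n$, and $Y$ is fibred
over $H$. (By properness, the special fibres also sweep out their hyperplanes.)
A general $Y_t$ is smooth, of codimension $c-k\le n-3$ in $G(k,H_t)=G(k,n-1)$.
Proposition \ref{bound} in this Grassmannian gives $H^0(Y_t,\cQ)=E_t$. The natural
map $E\to\phi_*\cQ$ is therefore a map between vector bundles of the same rank. It
is injective at every $t$, since $Y_t$ sweeps out $H_t$. So it is an isomorphism.
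\end{proof}

\begin{lemma}\label{quadric}
Assume that $3\le k\le n-2$ and $r=1$, and that $X$ is a quadric of rank at least
five. For general $x$, each component of $Y_x$ gives a nontrivial projection of
codimension $c-k$ in $G(k-1,n-2)$. In particular, $c\ge n+k-3$.
\end{lemma}

\begin{proof}
The component lies in the $G(k-1,n-1)$ of $k$-planes of $T_xX$ through $x$. It is
nondegenerate there, since it sweeps out the irreducible quadric $X\cap T_xX$. A
general tangent hyperplane contains a good point, and projection from this point
embeds the component in $G(k-1,n-2)$. The codimension is $k(b-1)-(kb-c)=c-k$. By
Proposition \ref{bound}, it is at least $n-3$.
\end{proof}

\begin{theorem}\label{fibred}
Let $3\le k\le n-2$ and let $Y\subset G(k,n)$ be smooth and nondegenerate. Assume
that $c\le n+k-4$, or that $k=n-2$ and $\dim Y\ge3$. Then $Y$ is a nontrivial
projection if and only if one of the following holds:
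\begin{itemize}
\item[a)] $Y$ is fibred over a curve of hyperplanes with $h^0(C,E)\ge n+2$.
\item[b)] $k=n-2$ and $Y$ is the threefold of Example \ref{spinor}.
\end{itemize}
In case a) the fibration can be chosen so that $H^0(Y,\cQ)=H^0(C,E)$.
\end{theorem}

\begin{proof}
In case a), $H^0(C,E)$ injects into $H^0(Y,\cQ)$. So both conditions are
sufficient.

Let $Y$ be a nontrivial projection. If $c\le n+k-4$, then $r=1$ by Proposition
\ref{bound}, and Lemmas \ref{scroll} and \ref{quadric} give a).

It remains to consider $k=n-2$ and $\dim Y=3$, where $c=n+k-3$. Here
$\dim Y_x\ge1$, so again $r=1$. By Lemma \ref{scroll} we may assume that $X$ is a
quadric of rank at least five. As it contains $(n-2)$-planes, its rank is five or
six. Its $(n-2)$-planes form respectively one or two copies of $\PP^3$, and $Y'$ is
one of these. In rank five, the reflection of $X$ centred at a good point would
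preserve $Y'$. A general member and its reflection would then be distinct with the
same projection. So the rank is six, which is b).
\end{proof}

\noindent\emph{Remark.} The varieties of Examples \ref{plane} and \ref{bordiga} do
not map onto curves. So the theorem fails for $c=n+k-2$, in particular for surfaces
in $G(n-2,n)$. When $k=n-3$ it already fails for $c=n+k-3$.

\section{Classification of projected subvarieties}

Put $\eps=c-(n-1)$. We assume in this section that $3\le k\le n-2$ and that one of
the following holds:
\begin{itemize}
\item[(A)] $c\le n-1$;
\item[(B)] $c\le n-3+\min(k,n-k)$, and either $k\ge5$, or $k=4$ and $n\ge10$.
\end{itemize}
In both cases $\eps\le\min(k,b)-2$.

\begin{lemma}\label{small}
Let $\mu$ be a partition with at most $k+1$ parts, with $\mu_1\le b-2$ and
$|\mu|\le b-1+\eps$. Then $\mu_i+\mu_{k+2-i}\le b-2$ for all $i$.
\end{lemma}

\begin{proof}
Suppose that $\mu_i+\mu_{i'}\ge b-1$, with $i\le i'=k+2-i$. Then $i'\ge3$,
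$\mu_{i'}\ge1$ and $\mu_1+\mu_2\ge b-1$. Hence
\[
1\le(i'-2)\mu_{i'}\le\eps\le k-2 .
\]
So we are in case (B), and $i\ge2$. If $i'\ge4$, then
$|\mu|\ge2\mu_2+2\mu_4\ge2b-2$, contrary to $\eps\le b-2$. Thus $k=4$ and $i=i'=3$.
But then $b-1\le2\mu_3\le4$, so $n\le9$, which is excluded.
\end{proof}

\begin{proposition}\label{key}
Assume {\rm(A)} or {\rm(B)}. If $Y$ is fibred over $H$ and $h^0(C,E)\ge n+2$, then
$H$ embeds $C$ as a conic and $Y$ lies in a conic scroll.
\end{proposition}

\begin{proof}
Consider the $\PP^{n-1}$-bundle over $C$
\[
R=\{(t,B)\in C\times G(n-2,n)\mid B\subset H_t\}.
\]
Let $D\subset R$ be the reduced subvariety of the pairs such that $B$ contains a
member of $Y_t$. It is the image of a $\PP^{b-2}$-bundle over $Y$, so it is
irreducible. It dominates $C$.

\smallskip
\emph{Step 1: $D$ is a divisor.} A general $Y_t$ has codimension $b-1+\eps$ in
$G(k,H_t)$. Let $\mu$ occur in it. Then $\mu+(1,\dots,1)$ occurs in its class in
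$G(k,n)$. This class has square zero, because distinct fibres are disjoint. By
(S1), $\mu_i+\mu_{k+2-i}\ge b-1$ for some $i$, so $\mu_1=b-1$ by Lemma \ref{small}.
By (S1) again, a general hyperplane of $H_t$ contains no member of $Y_t$. Thus
$D\ne R$.

On the other hand, $D_t\subset H_t^*$ is the union of a family of $(b-2)$-planes of
dimension $\dim Y_t=k(b-1)-\eps$. If $\dim D_t\le n-3$, Lemma \ref{linear} bounds
this by $(k-1)(b-1)$, contrary to $\eps\le b-2$.

\smallskip
\emph{Step 2: $D\to G(n-2,n)$ is a closed embedding.} For general $(t,B)\in D$, a
dimension count shows that $Y_t\cap G(k,B)$ has codimension $b-2+\eps$ in
$G(k,B)\cong G(k,n-2)$. Its class $\eta$ is constant on a dense open subset of $D$.
By Lemma \ref{small} and (S1), $\eta^2\ne0$.

Fix $B_0\in G(n-2,n)$ and a line disjoint from $B_0$. Projection from this line
identifies every $B$ near $B_0$ with $B_0$. For $A\in G(k,B_0)$, write
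$\theta(B,A)$ for the corresponding $k$-plane of $B$. Let $(t,B)$ and $(t',B')$ be
general points of $D$ with $B,B'$ near $B_0$. As $\eta^2\ne0$, there is an $A$ with
$\theta(B,A)\in Y_t$ and $\theta(B',A)\in Y_{t'}$.

Fix Riemannian distances on $C$ and on the Grassmannians. For $B$ in a small
compact neighbourhood of $B_0$, the map $\theta$ is Lipschitz. So is $\phi$, since
$Y$ is a compact submanifold. Hence there is a constant $K$ with
\[
d(t,t')\le K\,d(B,B').
\]
By continuity, this holds for all points of $D$ over a neighbourhood of $B_0$. So
$D\to G(n-2,n)$ is injective, and its differential kills no limit of secant
directions of $D$. Every Zariski tangent direction of a reduced hypersurface is
such a limit. This is clear at a smooth point. At a singular point, a general
nearby line with a fixed general direction meets the hypersurface in at least two
nearby points, so all directions are limits. This proves Step 2.

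\smallskip
\emph{Step 3: $H$ is an embedding.} The divisor $D$ has an equation
$\Phi\in H^0(C,S^\delta E^*\otimes L)$, where $\delta\ge1$ and $L$ is a line bundle
of some degree $l$. If $H_s=H_t$ with $s\ne t$, the hypersurfaces $D_s$ and $D_t$
of $H_t^*$ meet, contrary to Step 2. If $dH$ vanishes at $t$, the vector
$(\partial_t,0)$ is tangent to $R$ along the whole fibre $R_t$. The derivative of
$\Phi$ along this vector is a section of $\cO_{D_t}(\delta)$. It vanishes
somewhere, again contrary to Step 2.

\smallskip
\emph{Step 4: $C$ is a conic and $\delta=1$.} Let $m$ be the degree of $C$ and $g$
its genus. By Step 3, $(s,t)\mapsto(t,H_s\cap H_t)$ extends to a morphism
$\iota:C\times C\to R$. Its composite with $R\to G(n-2,n)$ is symmetric in $s,t$.
The pullback of $\Phi$ is given near the diagonal $\Delta$ by
\[
\gamma(s,t)=\Phi_t\Bigl(\frac{H_s-H_t}{s-t}\Bigr).
\]
By Step 2, it cannot vanish at both $(s,t)$ and $(t,s)$ if $s\ne t$. So it defines
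a divisor
\[
\Gamma\equiv\delta m\,(\mathrm{pt}\times C)+l\,(C\times\mathrm{pt})-\delta\Delta ,
\]
which meets its transpose $\Gamma'$ only on $\Delta$.

At a point of $\Gamma\cap\Delta$, the vector $d\iota(\partial_s-\partial_t)$ is
nonzero and maps to zero in $G(n-2,n)$. By Step 2 it is not tangent to $D$, that
is, $\partial_s\gamma\ne\partial_t\gamma$. Thus $\gamma(s,t)-\gamma(t,s)$ is $s-t$
times a unit there. It follows that $\Gamma\cap\Gamma'=\Gamma\cap\Delta$ as
schemes. If $\Delta\not\subset\Gamma$, we get
$\Gamma\cdot\Gamma'=\Gamma\cdot\Delta$. If $\Delta\subset\Gamma$, then $\Gamma$ is
smooth along $\Delta$, so $\Delta$ is a connected component of $\Gamma$ and both
numbers equal $\Delta^2$. Expanding $\Gamma\cdot\Gamma'=\Gamma\cdot\Delta$ gives
\begin{equation}\label{double}
(\delta m-\delta)(\delta m-\delta-1)+(l-\delta)(l-\delta-1)=2g\,\delta(\delta+1).
\end{equation}
The first summand is at least $\delta^2(m-1)(m-2)$ and the second is nonnegative.
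Hence $(m-1)(m-2)\le4g$. A curve that is not planar has $m\ge3$ and
$4g\le(m-2)^2$, by Castelnuovo's bound. So $C$ is a plane curve, and it is a conic
because $h^0(E)\ge n+2$. Now \eqref{double} forces $\delta=1$ and $l\in\{1,2\}$.

As $D$ contains no fibre of $R$, the section $\Phi$ of $E^*\otimes L$ vanishes
nowhere. It defines a morphism $P:C\to\PP^n$ of degree $l$ with $P_t\in H_t$, and
$D=F_{n-2}$ in the notation of Example \ref{conic}. A member of $Y_t$ is the
intersection of the hyperplanes of $H_t$ containing it, so it contains $P_t$. By
Step 2, $F_{n-2}$ is embedded. Hence so is $F_k$, which is a conic scroll
containing $Y$.
\end{proof}

\begin{theorem}\label{main}
Let $3\le k\le n-2$, and let $Y\subset G(k,n)$ be a smooth irreducible
nondegenerate subvariety of codimension $c$.
\begin{itemize}
\item[a)] If $c\le n-1$, then $Y$ is a nontrivial projection if and only if it is a
conic scroll.
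\item[b)] Let $k\ge5$, or $k=4$ and $n\ge10$. If $c\le n-3+\min(k,n-k)$, then $Y$
is a nontrivial projection if and only if it lies in a conic scroll.
\end{itemize}
These projections all have $h^0(Y,\cQ)=n+2$. For every $k$ and $n$ as in b), the
equivalence fails in codimension $n-2+\min(k,n-k)$.
\end{theorem}

\begin{proof}
The last assertion follows from Examples \ref{cubic} and \ref{plane}.

Suppose that $Y$ lies in a conic scroll. Being nondegenerate, it dominates the
conic. Its general fibre has codimension $\eps<k$ in the fibre of the scroll, so
its members do not all lie in a hyperplane of $H_t$. Hence $H^0(C,E)$ injects into
$H^0(Y,\cQ)$, and $Y$ is a nontrivial projection.

Conversely, let $Y$ be a nontrivial projection. If $c\le n+k-4$, all the assertions
follow from Theorem \ref{fibred} and Proposition \ref{key}. This proves a), and it
proves b) unless $c=n+k-3$. In that case $b\ge k$, and the hypotheses give $b\ge5$.
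By Proposition \ref{bound} and \eqref{re}, we have $e=0$ and $r\le2$. By Lemma
\ref{scroll} and Proposition \ref{key}, it suffices to exclude the following two
cases.

\smallskip
\emph{Case 1: $r=2$.} By Proposition \ref{bound} and Lemma \ref{weight}, only
$(b-1,2,\dots,2)$ occurs in $\zeta$. Let $Z\subset G(k-1,n-1)$ be a component of
$Y_x$, embedded by means of a good point. Its members sweep out an irreducible
$S\subset\PP^{n-1}$ of codimension two. Since $[Z]\,\sigma_{(b-2,b-2)}\ne0$, a
general $\PP^3$ meets some member in a line. The section of $S$ by this $\PP^3$ is
an irreducible curve, so $S$ is linear. In $G(k-1,S)$, the class of $Z$ is a
multiple of $\sigma_{(b-3)}$.

Let $M$ be a general hyperplane of $S$. By Lemma \ref{linear}, the members of $Z$
in $M$ are all the $(k-1)$-planes of $M$ through one of finitely many points. Let
$q$ be one of these points, and let $M'$ be a general hyperplane through $q$. As
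$q$ moves with $M$, the hyperplane $M'$ is also general in $S$. The $(k-1)$-planes
of $M\cap M'$ through $q$ belong to $Z$, and $q$ is their only common point. So $q$
is also one of the points attached to $M'$. Hence $Z$ contains all the
$(k-1)$-planes of $S$ through $q$.

Take two distinct such points and a $(k-1)$-plane containing both. The tangent
spaces of the two families at this plane span the tangent space of $G(k-1,S)$. This
contradicts the smoothness of $Z$.

\smallskip
\emph{Case 2: $r=1$ and $X$ is a quadric of rank at least five.} By Lemma
\ref{quadric} and part a), each component of $Y_x$ is a conic scroll of
$G(k-1,n-2)$, embedded in $G(k-1,n-1)$ by all the sections of its universal bundle.
Its bundle $E$ is $\cO(1)^2\oplus\cO^{n-4}$, so it sweeps out a quadric of rank
four. Thus $X$ has rank six. Moreover, a general member of $Y'$ lies in a unique
$(n-2)$-plane $L\subset X$, and $L$ is general in one of the two families. For
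general $L$ and general $x\in L$, the description of conic scrolls shows that the
members through $x$ contained in $L$ are all the $k$-planes of $L$ containing one
of finitely many lines through $x$.

Let $\ell$ be one of these lines, and let $x'\in L$ be general. The $k$-planes of
$L$ containing $\langle\ell,x'\rangle$ are members of $Y'$. So one of the lines
attached to $x'$ lies in $\langle\ell,x'\rangle$, and meets $\ell$. Therefore all
the lines of the irreducible family described by $\ell$ meet all the lines of some
family covering $L$. Two skew lines in the first family would confine the second to
a $\PP^3$. So the lines $\ell$ meet pairwise. As they cover $L$, they have a common
point. Consequently $Y'$ contains the varieties
\[
Y_\tau=\{\Lambda\mid P_\tau\in\Lambda\subset L_\tau\},
\]
where $\tau$ runs over an irreducible threefold dominating the family of the $L$.
We have $\dim Y_\tau=k(b-2)=\dim Y-3$.

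We claim that $\langle P_\tau,P_{\tau'}\rangle\subset X$ for general $\tau,\tau'$.
This is clear if one of the two points lies in the $(n-4)$-plane
$L_\tau\cap L_{\tau'}$. Otherwise take a general $(k-1)$-plane $A$ in that
intersection. The space $\langle A,P_\tau,P_{\tau'}\rangle$ contains two members,
so it has no good point. It passes through a general point of $X$, and $X$ is an
irreducible component of the set of points that are not good. So it lies in $X$.

By the claim, the $P_\tau$ are pairwise orthogonal. Hence they lie in one
$(n-2)$-plane $L_0\subset X$. For general $\tau$, the intersection $L_\tau\cap L_0$
is either the vertex of $X$ or an $(n-4)$-plane containing the vertex. In both
cases it stays constant as $L_\tau$ moves generically in a suitable pencil. So
there is a $\tau'$ with $L_{\tau'}\ne L_\tau$ and
$P_\tau,P_{\tau'}\in L_\tau\cap L_{\tau'}$. Since $k\le n-4$, the varieties
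$Y_\tau$ and $Y_{\tau'}$ have a common member $\Lambda$. Modulo
$T_\Lambda G(k,L_\tau)$, the space $T_\Lambda Y_{\tau'}$ has dimension $2k$. Hence
$\dim T_\Lambda Y'\ge\dim Y-3+2k>\dim Y$, contrary to smoothness.
\end{proof}

\noindent\emph{Remark.} For $k=n-2$ and $n\ge5$, part a) is \cite[Theorem 2.3]{A}.
Example \ref{bordiga} shows that the hypothesis $k\ge3$ is needed even when
$n\ge5$.

\medskip
The next result is derived from the classification by the method of
\cite[Proposition 2.4]{A}.

\begin{proposition}\label{split}
Let $3\le k\le n-2$, and let $Y\subset G(k,n)$ be smooth and nondegenerate, of
codimension at most $n-1$. Then $\cQ|_Y$ is decomposable if and only if one of the
following holds:
\begin{itemize}
\item[a)] The members of $Y$ have a common point.
\item[b)] $Y$ consists of the spans of a point of a fixed line and a $(k-1)$-plane
of a fixed complementary $\PP^{n-2}$.
\item[c)] $k=n-2$, and $Y$ consists of the spans of two hyperplanes, one in each of
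two fixed complementary subspaces.
\item[d)] $Y$ is a conic scroll of type $1$.
\end{itemize}
\end{proposition}

\begin{proof}
The bundle is clearly decomposable in cases a), b) and c). Suppose that
$\cQ|_Y=E_1\oplus E_2$ and $h^0(Y,\cQ)=n+1$. Let $E_i$ have rank $a_i$ and
$a_i+b_i$ independent sections. If some $b_i=0$, then $E_i$ is trivial and a)
holds. Otherwise $Y$ lies in a product of Grassmannians of two complementary
subspaces, whose codimension is
\[
a_1b_2+a_2b_1=n-1+(a_1-1)(b_2-1)+(a_2-1)(b_1-1).
\]
So $Y$ equals this product and the last two terms vanish. This gives b) or c).

If $h^0(Y,\cQ)\ge n+2$, then $Y$ is a conic scroll, of some type $l$. On each
fibre, $\cQ$ is the sum of $\cO$ and an indecomposable bundle with no nonzero map
to $\cO$. Hence $\cQ|_Y$ is decomposable if and only if the quotient
$\cQ|_Y\to\phi^*\cO(l)$ defined by $P$ splits. Equivalently,
$E=\cO(1)^2\oplus\cO^{n-2}\to\cO(l)$ splits. This is impossible for $l=2$. It holds
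for $l=1$, because $H_s(P_t)\not\equiv0$ means that the map is nonzero on
$\cO(1)^2$.
\end{proof}

\end{document}
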